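\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsfonts, bm}
\usepackage[margin=3.1cm]{geometry}
\usepackage{hyperref}

\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\se}{{\sf e}}
\newcommand{\be}{{\bf e}}
\newcommand{\bv}{{\bf v}}
\newcommand{\ba}{{\bm a}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Disk vortices without convexity or regularity]{Compactness of disk vortices in the adiabatic limit without convexity or regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the compactness theorem of Wang and Xu for the adiabatic limit of disk vortices to targets which need not be convex at infinity, and to moment maps which need not be proper or regular at zero. Instead of assuming that the images are bounded, we bound the diameter of a vortex by its energy, uniformly in the adiabatic parameter. This estimate holds under a tameness condition which every unitary representation satisfies. The boundary condition may be singular, provided that a suitable Dini continuous primitive of the symplectic form vanishes along it. We show that the Dini condition is sharp.
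\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to prove the adiabatic compactness theorem of Wang--Xu \cite{WX} without its convexity, properness and regularity hypotheses, and to determine how singular the boundary condition may be. We first recall that theorem and the role of its hypotheses, and then state our results.

\subsection{The adiabatic limit}

Let $G$ be a compact Lie group and $(X,\omega,\mu)$ a Hamiltonian $G$-manifold with an invariant compatible almost complex structure $J$. Let $\Sigma$ be a compact connected Riemann surface with boundary and area form $\nu$; the main case is the unit disk. For $\lambda>0$ and an invariant subset $L\subset\mu^{-1}(0)$ we consider
\begin{equation}\label{eq:vortex}
\ov\partial_A u=0,\qquad F_A+\lambda^2\mu(u)\nu=0,\qquad u(\partial\Sigma)\subset L.
\end{equation}
This is the symplectic vortex equation of Cieliebak--Gaio--Salamon \cite{CGS} and Mundet \cite{Mundet}. Gaio--Salamon \cite{GS} showed for closed surfaces that, as $\lambda\to\infty$, solutions approach holomorphic curves in $\bar X=\mu^{-1}(0)/G$ up to bubbling. Ziltener \cite{Z1,Z2} studied the vortices over ${\mb C}$ which occur as bubbles, and compactified their moduli space.

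Wang and Xu \cite[Theorem 4.5]{WX} treated the disk. They proved that a sequence of solutions with $\lambda\to\infty$, bounded energy and images in a fixed compact set subconverges to a \emph{stable scaled holomorphic disk}. This is a tree of holomorphic curves in $\bar X$, vortices over ${\mb C}$ and over the upper half plane ${\mb H}$, and holomorphic curves in $X$. Their work and \cite{VX} underlie the open quantum Kirwan map of Woodward--Xu \cite{WoX}.

\subsection{The hypotheses}

Three kinds of assumptions are made in \cite{WX}.

First, $\mu$ is proper and $X$ is convex at infinity in the sense of \cite{CGMS}. The maximum principle then confines all solutions to a compact set. This excludes linear sigma models with noncompact quotient, such as toric Calabi--Yau manifolds. For holomorphic curves convexity can be replaced by bounded geometry, thanks to the monotonicity lemma \cite{Gromov,Sikorav}. We know of no such replacement for vortices in the literature.

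Second, $G$ acts freely on $\mu^{-1}(0)$. The asymptotics of vortices are known when the stabilizers are finite \cite{VW,CWW}, and Doan \cite{Doan} studied the adiabatic limit on closed surfaces for certain abelian linear targets with singular quotient. At a singular level the mean value inequality used in \cite{GS,Z2,WX} is not uniform in $\lambda$. For instance, for the circle action on ${\mb C}^2$ with weights $(1,-1)$, the holomorphic map $z\mapsto[z^{1/2},z^{1/2}]\in\bar X$ has unbounded energy density.

Third, $L$ is a smooth embedded Lagrangian; clean intersections are also considered. For holomorphic curves, immersed boundary conditions are treated in \cite{IS,CEL}, and Solomon--Verbitsky \cite{SV} use the \L ojasiewicz inequality to handle degenerate analytic intersections.

\subsection{Main results of this paper}

We use two notions, defined in Section \ref{sec2}. A closed invariant set $K\subset X$ is {\bf tame} if the geometry near $K$ is bounded (T1), orbits of one-parameter subgroups do not return too quickly (T2), and the critical values of each Hamiltonian circle subgroup do not accumulate at zero (T3). Every compact invariant set is tame. So is the whole of every unitary representation, with any moment map.

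A closed invariant set $L\subset\mu^{-1}(0)$ is {\bf $m$-isotropic}, for a modulus of continuity $m$, if near $L$ the form $\omega$ has a primitive of size $O(m(d(\cdot,L)))$ which vanishes to first order along each stratum of a finite filtration. It is {\bf Dini isotropic} if $\int_0^1m(t)\,dt/t<\infty$ for some such $m$. Smooth Lagrangians of bounded geometry have $m(t)=t$. Compact Lipschitz, cleanly immersed or subanalytic Lagrangians are also Dini isotropic. Put
\[
\Psi(E)=E+\int_0^{\min\{\sqrt E,1\}}\frac{m(t)}{t}\,dt,
\]
and write $\bar u:\Sigma\to X/G$ for the map induced by $u$.

\begin{thm}\label{thmA}
Let $K$ be tame and $L$ be Dini isotropic. There is a constant $C$, independent of $\lambda>0$, such that every solution $\bv=(A,u)$ of \eqref{eq:vortex} with values in $K$ satisfies
\[
\diam\bar u(\Sigma)\le C\,\Psi(E(\bv)).
\]
In particular, for a smooth Lagrangian of bounded geometry the diameter is at most $C(\sqrt{E(\bv)}+E(\bv))$.
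\end{thm}

Our main theorem is the following; the precise form is Theorem \ref{thm:main}.

\begin{thm}\label{thmB}
Let $K$ be tame and $L$ be Dini isotropic. Consider solutions of \eqref{eq:vortex} with boundary markings, with $\lambda\to\infty$, values in $K$ and bounded energy, whose images all meet one compact set. Then a subsequence converges to a stable scaled holomorphic disk. No energy is lost and the bubbles connect.
\end{thm}

Nothing is assumed about the level $\mu^{-1}(0)$. Taking $K$ compact gives the theorem of \cite{WX} for every Hamiltonian $G$-manifold. Taking $K=X={\mb C}^N$ and $L$ compact shows that, in every linear sigma model, the energy bound alone suffices.

One might hope to allow any immersed Lagrangian, and any action on a manifold of bounded geometry. The next theorem sets limits to this.

\begin{thm}\label{thmC}\hfill
\begin{enumerate}
\item For every modulus $m$ with $\int_0^1m(t)\,dt/t=\infty$, the conclusion of Theorem \ref{thmB} fails for some compact $m$-isotropic set in ${\mb C}^2$, with $G$ trivial.
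\item It also fails for some smoothly immersed Lagrangian torus in ${\mb C}\times T^*S^1$.
\item Theorem \ref{thmA} is false without {\rm (T2)}, even for $G=S^1$ and smooth $L$.
\end{enumerate}
\end{thm}

We do not know whether (T3) is needed in Theorem \ref{thmA}. It plays no role in Theorem \ref{thmB} once the images are known to be bounded.

The proofs use no pointwise bound on the energy density. Their core is an isoperimetric inequality for an equivariant local action. Such inequalities go back to \cite{GS,Z1} for free actions. Ours has an error term equal to the size of the holonomy times $\min|\mu|$. For a vortex, $\lambda$ cancels in this product and the error is controlled by the energy. The passage from the inequality to a bound on length is a discrete form of the argument of \L ojasiewicz and Kurdyka \cite{Kurdyka}. The bubble tree is built by soft rescaling, as in \cite{MS,Fr,Z2,WX}.

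\subsection{Organization of this paper}

Section \ref{sec2} contains the definitions and states the a priori estimates, from which Theorem \ref{thmA} follows. Convergence away from bubbling points is proved in Section \ref{sec3}. The limiting objects are defined in Section \ref{sec4} and constructed in Section \ref{sec5}. Theorem \ref{thmC} is proved in Section \ref{sec6}. Appendix \ref{appA} proves the a priori estimates, and Appendix \ref{appB} verifies the examples of isotropic sets.

\section{Vortices with Isotropic Boundary Condition}\label{sec2}

\subsection{The symplectic vortex equation}

\subsubsection*{The target space}

We identify ${\mf g}$ with ${\mf g}^*$ by an invariant inner product. For $\xi\in{\mf g}$ let ${\mc X}_\xi$ be the generating vector field and $\mu_\xi=\langle\mu,\xi\rangle$, so that $d\mu_\xi=\omega({\mc X}_\xi,\cdot)$. Distances in $X$ and $X/G$ are measured by a complete invariant Riemannian metric $h$.

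\begin{defn}
A closed invariant set $K\subset X$ is {\bf tame} if for some $r_0,C_0>0$ the following hold on its $r_0$-neighborhood.
\begin{itemize}
\item[(T1)] The metric $h$ has curvature bounded by $C_0$ and injectivity radius at least $r_0$, and it is $C_0$-equivalent to $\omega(\cdot,J\cdot)$.
\item[(T2)] If $|\xi|\le r_0$ and $d(x,e^\xi x)\le r_0$, then $|{\mc X}_\xi(x)|\le C_0\,d(x,e^\xi x)$.
\item[(T3)] For each $\xi$ with $e^\xi=1$, the nonzero values of $\mu_\xi$ at the zeros of ${\mc X}_\xi$ are bounded away from $0$.
\end{itemize}
\end{defn}

\begin{lemma}
Every compact invariant set is tame. If $X={\mb C}^N$ is a unitary representation with any moment map, $h$ is Euclidean and $\omega(\cdot,J\cdot)$ is uniformly equivalent to $h$, then $X$ is tame.
\end{lemma}

\begin{proof}
(T1) is clear. In finitely many charts, or globally on ${\mb C}^N$, the field ${\mc X}_\xi$ has Lipschitz constant $O(|\xi|)$. Hence, as in \cite{Yorke},
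\[
|e^\xi x-x-{\mc X}_\xi(x)|\le C|\xi|\,|{\mc X}_\xi(x)|
\]
for small $\xi$, which gives (T2). Finally $\mu_\xi$ is constant on each component of the zero set of ${\mc X}_\xi$. A compact set meets finitely many components, and in ${\mb C}^N$ there is only one.
\end{proof}

An {\bf equivariant primitive} is an invariant $1$-form $\alpha$ with $d\alpha=\omega$ and $\alpha({\mc X}_\xi)=-\mu_\xi$. If $\alpha$ is invariant and $d\alpha=\omega$, then $\alpha({\mc X}_\xi)+\mu_\xi$ is locally constant. An orbit in $\mu^{-1}(0)$ is isotropic, so the homotopy formula gives an equivariant primitive on a tube around it.

\subsubsection*{Boundary conditions}

A {\bf modulus} is a continuous increasing concave function $m$ on $[0,\infty)$ with $m(0)=0$ and $m(t)\ge t$ for $t\le1$.

\begin{defn}\label{def:iso}
A closed invariant set $L\subset\mu^{-1}(0)$ is {\bf $m$-isotropic} if there are
\begin{itemize}
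\item a continuous invariant $1$-form $\beta$ on the $r_0$-neighborhood $N$ of $L$, for some $r_0>0$, with $d\beta=\omega$ in the sense of distributions, and
\item closed invariant sets $L=L^0\supset L^1\supset\dots\supset L^n=\emptyset$,
\end{itemize}
which satisfy the following conditions.
\begin{itemize}
\item[(I1)] $|\beta|\le C\,m(d(\cdot,L))$ on $N$.
\item[(I2)] Each point of $L^j\smallsetminus L^{j+1}$ has a neighborhood on which $|\beta|\le C'd(\cdot,L^j)$, where $C'$ may depend on the point.
\end{itemize}
\end{defn}

Since $\beta$ and $\mu$ vanish on $L$, the form $\beta$ is an equivariant primitive. Suppose $X$ satisfies (T1) and $L$ is a smooth Lagrangian of \emph{bounded geometry}, meaning that it has bounded second fundamental form and an embedded normal tube of fixed radius. Then the homotopy formula gives $\beta$ with $m(t)=t$ and $n=1$. Singular examples are provided by the following result, proved in Appendix \ref{appB}.

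\begin{prop}\label{prop:ex}
Let $L\subset\mu^{-1}(0)$ be compact and invariant. Suppose that near each of its points, in some smooth chart, $L$ is one of the following:
\begin{itemize}
\item[(a)] a Lipschitz submanifold on which $\omega$ vanishes almost everywhere;
\item[(b)] a finite union of isotropic submanifolds which pairwise intersect cleanly;
\item[(c)] a subanalytic set such that $\omega$ vanishes on every submanifold contained in it.
\end{itemize}
Then $L$ is $t^\theta$-isotropic for some $\theta\in(0,1]$.
\end{prop}

\subsubsection*{The equation and the energy}

Write $A=\phi\,ds+\psi\,dt$ in a local trivialization and holomorphic coordinate $s+{\bm i}t$, and let $\sigma\,ds\,dt$ be the area form, with the factor $\lambda^2$ included. The components of $d_Au$ are $v_s=\partial_su+{\mc X}_\phi$ and $v_t=\partial_tu+{\mc X}_\psi$. The equation reads
\[
v_s+Jv_t=0,\qquad \partial_s\psi-\partial_t\phi+[\phi,\psi]+\sigma\mu(u)=0.
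\]
Its energy density is $\se=\omega(v_s,Jv_s)+\sigma|\mu(u)|^2$, its energy measure is $\be=\se\,ds\,dt$, and $E(\bv)=\int\be$. A {\bf vortex} is a solution of finite energy such that $A\in W^{1,p}_{loc}$ for a fixed $p>2$, the section $u$ is continuous up to the boundary with boundary values in $L$, and the pair is smooth in the interior up to gauge.

For any pair $(A,u)$ on a surface the $2$-form
\[
\varpi(A,u)=u^*\omega-d\langle\mu(u),A\rangle
\]
is gauge invariant. For a vortex it equals $\be$ \cite{CGS}. Thus, wherever an equivariant primitive $\alpha$ is defined, we have in the interior
\begin{equation}\label{eq:exact}
\be=d\big(\alpha(d_Au)\big).
\end{equation}
This also holds for $\beta$ in the sense of distributions, because locally $\beta$ differs from a smooth primitive by the differential of a $C^1$ function.

\subsection{Holomorphic maps into the quotient}

We recall the stratification of Sjamaar--Lerman \cite{SL}. The points of $\mu^{-1}(0)$ of a given orbit type form a union of submanifolds $S$, and $\omega$ descends to a symplectic form $\omega_S$ on the manifold $S/G$. For $x\in S$ we have $T_xS={\mf g}x\oplus T_x$, where $T_x$ consists of the $G_x$-fixed vectors orthogonal to ${\mf g}x\oplus J{\mf g}x$ for $\omega(\cdot,J\cdot)$. The space $T_x$ is $J$-invariant, so $J$ induces a compatible structure $J_S$ on $S/G$.

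\begin{defn}\label{def:hol}
A continuous map $\bar u:\Omega\to\bar X$ is {\bf holomorphic} if $f\circ\bar u\in W^{1,2}_{loc}$ for every invariant Lipschitz function $f$, and if at almost every point of $\bar u^{-1}(S/G)$ the approximate differential of $\bar u$ is $J_S$-linear. Its energy density at such a point is $\omega_S(\partial_s\bar u,\partial_t\bar u)$.
\end{defn}

If $G$ acts freely on $\mu^{-1}(0)$, this is a continuous $W^{1,2}$ solution of the Cauchy--Riemann equation in the manifold $\bar X$. It is then smooth, and smooth up to a smooth Lagrangian boundary \cite{IS}.

\subsection{A priori estimates}

Until the end of Section \ref{sec5}, $K$ is tame, $L$ is Dini isotropic, and all vortices take values in $K$. The next three statements are proved in Appendix \ref{appA}.

\begin{lemma}\label{lem:flux}
Let $\bv_i$ be vortices on an open set $\Omega\subset{\mb H}$, for arbitrary area forms, with bounded energy and values in a compact subset of $N$.
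\begin{enumerate}
\item For all $\varphi\in C_c^\infty(\Omega)$, not necessarily zero on $\partial{\mb H}$, we have $\int\varphi\,\be_i=-\int d\varphi\wedge\beta(d_{A_i}u_i)$.
\item If $\bar u_i$ converges uniformly and $\be_i$ converges weakly to a measure ${\mc E}$, then ${\mc E}(\Omega\cap\partial{\mb H})=0$.
\end{enumerate}
\end{lemma}

In the next two propositions $\bv$ is a vortex on $B_R(z_0)\cap{\mb H}$ whose area form satisfies $\sup\sigma\le4\inf\sigma$, and $f$ is a continuous $W^{1,2}$ function with $|\nabla f|\le\sqrt{\se}+M$. The constants do not depend on $R$ or $\sigma$. Up to a constant factor, $f=d(\bar u,x)$ is such a function with $M=0$, for any $x\in X/G$.

\begin{prop}\label{prop:osc}
The oscillation of $f$ on $B_{R/16}(z_0)\cap{\mb H}$ is at most $C(\Psi(E(\bv))+MR)$.
\end{prop}

\begin{prop}[Annulus lemma]\label{prop:ann}
There is $\hbar>0$ such that for all $E_0,\eta>0$ there is $T>0$ with the following property. Let $z_0\in{\mb R}$ or $B_R(z_0)\subset{\rm Int}\,{\mb H}$, and let $0\le r<R$. Suppose that $E(\bv)\le E_0$ and that the energy in $\{r\le|z-z_0|<R\}$ is at most $\hbar$. Then on
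\[
\{z\in{\mb H}: e^Tr\le|z-z_0|\le e^{-T}R\}
\]
the energy is at most $\eta$ and $\osc f\le\eta+CMR$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmA}]
Cover $\Sigma$ by finitely many coordinate sets $B_{R/16}(z)\cap{\mb H}$ such that the density of $\nu$ varies by a factor of at most $4$ on $B_R(z)\cap{\mb H}$. The same is then true of $\lambda^2\nu$, and Proposition \ref{prop:osc} applies to each set.
\end{proof}

\section{Compactness Modulo Bubbling}\label{sec3}

In this section $K$ is compact. Let $\Omega$ be $\Sigma$, ${\mb C}$ or ${\mb H}$, exhausted by open sets $\Omega_i$. Let $\bv_i=(A_i,u_i)$ be vortices on $\Omega_i$ with bounded energy, for area forms $\Lambda_i^2\nu_i$. We assume that $\nu_i$ converges smoothly on compact sets to an area form and that $\Lambda_i\to\Lambda\in\{0,1,\infty\}$. If $\Lambda<\infty$, we assume that $\Omega$ is ${\mb C}$ or ${\mb H}$ and $\nu_i\to ds\,dt$. After passing to a subsequence, $\be_i$ converges weakly to a measure ${\mc E}$. Let $Z$ be its set of atoms.

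\begin{thm}\label{thm:local}
Every atom has mass at least $\hbar$, and along a subsequence the following hold.
\begin{enumerate}
\item The maps $\bar u_i$ converge locally uniformly on $\Omega\smallsetminus Z$. The limit $\bar u$ extends continuously to $\Omega$, and also to $\infty$ if $\Omega$ is ${\mb C}$ or ${\mb H}$.
\item If $\Lambda<\infty$, then in suitable gauges $\bv_i$ converges locally uniformly on $\Omega\smallsetminus Z$ to a vortex on $\Omega$ for the form $\Lambda^2ds\,dt$. If $\Lambda=0$, the limit is $(0,u)$, where $u$ is $J$-holomorphic and has a limit in $X$ at $\infty$.
\item If $\Lambda=\infty$, then $\bar u$ is a holomorphic map into $\bar X$ with boundary in $L/G$.
\item On $\Omega\smallsetminus Z$ the measure ${\mc E}$ is the energy measure of the limit.
\end{enumerate}
\end{thm}

\subsection{Equicontinuity}

If ${\mc E}(\{z\})<\hbar$, Proposition \ref{prop:ann} with $r=0$ gives ${\mc E}(\{z\})=0$. Hence $Z$ is finite. By Proposition \ref{prop:osc} the maps $\bar u_i$ are equicontinuous on $\Omega\smallsetminus Z$, so a subsequence converges.

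For $z\in Z$ choose $R$ such that the closed punctured disk of radius $R$ about $z$ has mass less than $\hbar$. Apply Proposition \ref{prop:ann} with a fixed $r>0$, let $i\to\infty$, and then let $r\to0$. It follows that $\bar u$ has a limit at $z$. Large annuli give a limit at $\infty$ in the same way. This proves (1).

Near $\partial\Omega\smallsetminus Z$ the maps $u_i$ are close to $L$, so Lemma \ref{lem:flux} gives ${\mc E}(\partial\Omega\smallsetminus Z)=0$. It therefore suffices to prove (4) in the interior.

\subsection{Finite scale}

Let $\Lambda<\infty$. The curvatures are locally bounded. By Uhlenbeck's theorem \cite[Theorem A$'$]{Wehrheim}, after gauge transformations a subsequence of $A_i$ converges weakly in $W^{1,p}_{loc}(\Omega)$, hence locally uniformly, to a connection $A$. Then $|du_i|\le C\sqrt{\se_i}+M$ on compact sets. The previous subsection now applies to the functions $d(u_i,x)$, $x\in X$. So $u_i$ converges locally uniformly off $Z$, and the limit $u$ extends continuously to $\Omega$.

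The derivatives $d_{A_i}u_i$ are locally bounded on ${\rm Int}\,\Omega\smallsetminus Z$. Otherwise rescaling would produce a nonconstant holomorphic plane, whose image would be a point by equicontinuity. Elliptic estimates in Coulomb gauge \cite[Theorem 3.2]{CGMS} then give smooth convergence there after further gauge transformations. Thus $(A,u)$ solves the equation and (4) holds. Interior points of $Z$ are removable singularities \cite{Ott}.

If $\Lambda=0$, then $A$ is flat and we may take $A=0$. On any fixed annulus we can then let $M\to0$ as $i\to\infty$, so $u$ has a limit at $\infty$. This proves (2).

If $L$ is a smooth Lagrangian and the $\bv_i$ are smooth, the same rescaling bounds the derivatives at boundary points. The convergence is then smooth up to the boundary after gauge transformations, by \cite[Section 2]{WX}.

\subsection{Infinite scale}

Let $\Lambda=\infty$. Then $\mu(u_i)\to0$ in $L^2_{loc}$, hence locally uniformly off $Z$, and $\bar u$ takes values in $\bar X$. For invariant Lipschitz $f$ the functions $f\circ\bar u_i$ are bounded in $W^{1,2}$, so $f\circ\bar u\in W^{1,2}_{loc}$. We work in ${\rm Int}\,\Omega\smallsetminus Z$ and assume that $\sqrt{\se_i}$ converges weakly in $L^2_{loc}$ to a function ${\sf g}$.

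{\bf Step 1.} \emph{The measure ${\mc E}$ is absolutely continuous.} Near a given point, all $u_i$ with large $i$ take values well inside a tube which carries an equivariant primitive $\alpha$. For a small disk $B_{2R}$ choose a concentric circle $\gamma_i$ of radius in $[R,2R]$ with
\[
\ell_i:=\int_{\gamma_i}|d_{A_i}u_i|\le \frac CR\int_{B_{2R}}\sqrt{\se_i}.
\]
This is small, since ${\mc E}$ has no atoms here. By \eqref{eq:exact} and Lemma \ref{lem:action},
\[
\be_i(B_R)\le\int_{\gamma_i}\alpha(d_{A_i}u_i)\le C\ell_i^2+C\max_{\gamma_i}|\mu(u_i)|.
\]
In the limit, ${\mc E}(B_R)\le CR^{-2}(\int_{B_{2R}}{\sf g})^2\le C\int_{B_{2R}}{\sf g}^2$. Averaging over the centers and letting $R\to0$ gives ${\mc E}\le C{\sf g}^2ds\,dt$.

{\bf Step 2.} \emph{The density of ${\mc E}$.} Take a small tube around an orbit in a stratum $S$, and let $\delta_S$ be the distance to $S$. Let $w$ be the nearest point projection to $S$ for $\omega(\cdot,J\cdot)$, followed by $S\to S/G$; its values lie in one chart. Then $|dw(v)|\le(1+C\delta_S)|v|$.

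The pull-back of $\alpha$ to $S$ is basic, so it comes from a primitive $\bar\alpha$ of $\omega_S$. Subtract from $\alpha$ the differential of the invariant function $\exp_x(n)\mapsto(\alpha-w^*\bar\alpha)_x(n)$, where $n$ is normal to $S$ at $x$. We may thus assume
\[
\alpha=w^*\bar\alpha+\alpha',\qquad|\alpha'|\le C\delta_S.
\]
On a disk which $\bar u$ maps into the tube, $w\circ u_i$ converges to $\bar w=w\circ\bar u$ uniformly and weakly in $W^{1,2}$. Passing to the limit in \eqref{eq:exact} gives
\[
{\mc E}=\bar w^*\omega_S+d\theta',\qquad|\theta'|\le C\,(\delta_S\circ\bar u)\,{\sf g}.
\]
The $W^{1,2}$ function $\delta_S\circ\bar u$ vanishes on $\bar u^{-1}(S/G)$, and so does its gradient almost everywhere. Hence at almost every $z\in\bar u^{-1}(S/G)$,
\[
\|\delta_S\circ\bar u\|_{L^2(B_R(z))}=o(R^2),\qquad\|{\sf g}\|_{L^2(B_R(z))}=O(R).
\]
Testing $d\theta'$ with a bump function on $B_R(z)$ therefore gives $o(R^2)$. So the density of ${\mc E}$ at $z$ is $\omega_S(\partial_s\bar w,\partial_t\bar w)$.

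{\bf Step 3.} We have $\se_i\ge\frac12(|v_s|^2+|v_t|^2)$. By weak lower semicontinuity, the density of ${\mc E}$ is at least $\frac12(|\partial_s\bar w|^2+|\partial_t\bar w|^2)$ almost everywhere on $\bar u^{-1}(S/G)$. Together with Step 2 this forces $\partial_t\bar w=J_S\partial_s\bar w$ there. Countably many tubes cover all the strata, and $\bar w=\bar u$ on $\bar u^{-1}(S/G)$. This proves (3) and (4), and completes the proof of Theorem \ref{thm:local}. \qed

\section{Stable Scaled Disks and Compactness}\label{sec4}

The following definitions are those of \cite[Section 4]{WX}, with Definition \ref{def:hol} used for maps into $\bar X$. We keep the word ``disk'' even if $\Sigma$ is not one.

\begin{defn}
A {\bf stable scaled holomorphic disk} is a finite rooted tree with the following data. Each vertex $\tau$ has a color in $\{0,1,\infty\}$, a domain $\Sigma_\tau$, and a component ${\mc C}_\tau$ of finite energy. The root has domain $\Sigma$ and color $\infty$; the other domains are ${\mb C}$ or ${\mb H}$. The component is
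\begin{itemize}
\item a $J$-holomorphic map to $X$ with boundary in $L$, if the color is $0$;
\item a vortex for the area form $ds\,dt$, if the color is $1$;
\item a holomorphic map to $\bar X$ with boundary in $L/G$, if the color is $\infty$.
\end{itemize}
A vertex $\tau$ with parent $\tau'$ has a node $z_\tau\in\Sigma_{\tau'}$, which is a boundary point exactly when $\Sigma_\tau={\mb H}$. Marked points $w_1,\dots,w_k$ lie on boundaries of components of color $0$ or $1$. Nodes and marked points are called special. We require:
\begin{itemize}
\item[(C1)] The special points on each $\Sigma_\tau$ are distinct.
\item[(C2)] Children of a vertex of color $\infty$ have color $\infty$ or $1$. All other children have color $0$.
\item[(C3)] The limit of ${\mc C}_\tau$ at $\infty$ exists and equals the value of ${\mc C}_{\tau'}$ at $z_\tau$. This is meant in $X$ if $\tau$ has color $0$, and in $X/G$ otherwise.
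\item[(C4)] A component of zero energy, other than the root, has two special points, or has color $1$ and a special point, or has domain ${\mb H}$ and an interior special point.
\end{itemize}
\end{defn}

\begin{defn}
Let $\bv_i$ be vortices for $\lambda_i^2\nu$ with distinct boundary marked points $w_{1,i},\dots,w_{k,i}$. They {\bf converge} to a stable scaled holomorphic disk if there are holomorphic embeddings $\varphi_{\tau,i}$ of exhausting open subsets of $\Sigma_\tau$ into $\Sigma$, equal to the identity for the root, with the following properties.
\begin{itemize}
\item[(L1)] If $\tau$ has color $0$ or $1$, then in suitable gauges $\varphi_{\tau,i}^*\bv_i$ converges to ${\mc C}_\tau$ locally uniformly away from the nodes.
\item[(L2)] If $\tau$ has color $\infty$, then $\bar u_i\circ\varphi_{\tau,i}$ converges to ${\mc C}_\tau$ locally uniformly away from the nodes.
\item[(L3)] The maps $\varphi_{\tau',i}^{-1}\circ\varphi_{\tau,i}$ converge locally uniformly to $z_\tau$.
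\item[(L4)] If $w_j\in\Sigma_\tau$, then $\varphi_{\tau,i}^{-1}(w_{j,i})\to w_j$.
\item[(L5)] The energy measures converge weakly on each component away from the nodes, and $E(\bv_i)\to\sum_\tau E({\mc C}_\tau)$.
\item[(L6)] The sets $\bar u_i(\Sigma)$ converge in the Hausdorff metric of $X/G$ to the union of the closures of the images of the components.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:main}
Let $K$ be tame, $L$ be Dini isotropic and $\lambda_i\to\infty$. Let $\bv_i$ be vortices on $\Sigma$ for $\lambda_i^2\nu$, with values in $K$, boundary in $L$ and $k$ boundary marked points. Suppose that their energies are bounded and that their images all meet one compact set. Then a subsequence converges to a stable scaled holomorphic disk.
\end{thm}

Under the hypotheses of \cite{WX} the limit components are smooth, and the convergence in (L1) can be made smooth, as noted in Section \ref{sec3}. So Theorem \ref{thm:main} contains \cite[Theorem 4.5]{WX}.

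\section{Soft Rescaling and Proof of the Compactness Theorem}\label{sec5}

By Theorem \ref{thmA} and completeness, the images lie in a compact set. We may therefore assume that $K$ is compact. We pass to subsequences without comment. To treat markings and energy together, put
\[
\be_i^+=\be_i+\hbar\sum_j\delta_{w_{j,i}}.
\]

\subsection{Soft rescaling}

A {\bf frame} is either the identity of $\Sigma$, or a sequence of maps $\varphi_i(w)=c_i+r_iw$ with $r_i\to0$, in a fixed holomorphic chart of $\Sigma$. In the second case the domains exhaust ${\mb C}$, or they exhaust ${\mb H}$ and $c_i$ is real. After multiplying $r_i$ by a constant, the vortices $\varphi_i^*\bv_i$ are as in Section \ref{sec3}. We call $\Lambda$ the color of the frame, and the limit in Theorem \ref{thm:local} its component.

We may assume that each pulled back marked point converges or tends to infinity. Then $\varphi_i^*\be_i^+$ converges to a measure. Its total mass is the mass of the frame, and its atoms are the special points of the frame. Each has mass at least $\hbar$. A special point is {\bf terminal} if the color is $0$ or $1$, exactly one marked point converges to it, and no energy concentrates there.

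\begin{lemma}\label{lem:soft}
Let $z$ be a nonterminal special point of mass $M$ of a frame $\varphi$. Then there is a frame $\varphi'$ of mass $M$ such that $\varphi_i^{-1}\circ\varphi_i'\to z$. Its domain is ${\mb H}$ exactly when $z$ is a boundary point, and its color obeys {\rm(C2)}. The value of its component at $\infty$ equals, in $X/G$, the value of the component of $\varphi$ at $z$. Moreover one of the following holds.
\begin{itemize}
\item[(a)] Every special point of $\varphi'$ has mass at most $M-\hbar/2$.
\item[(b)] $\varphi$ has color $\infty$, while $\varphi'$ has color $1$ and has a special point.
\item[(c)] $\varphi'$ has domain ${\mb H}$ and a single special point, which is interior.
\end{itemize}
\end{lemma}

\begin{proof}
Work in the coordinate of $\varphi$, or in a chart if $\varphi$ is the identity. The area form is $\Lambda_i^2\nu_i$, and we normalize $\lim\nu_i$ to be $ds\,dt$ at $z$. Choose a small closed disk or half disk $B$ of radius $2R$ about $z$, with limit mass less than $M+\hbar/4$, on which the density of $\nu_i$ varies by a factor of at most $4$.

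Let $\delta_i\ge0$ be the least radius of a closed disk, with center $z_i\in B$, whose intersection with $B$ has $\be_i^+$-mass at least $M-\hbar/2$. Then $\delta_i\to0$ and $z_i\to z$. Define
\[
y_i=\begin{cases}{\rm Im}\,z_i,&z\text{ on the boundary},\\0,&\text{otherwise},\end{cases}
\qquad
s_i=\begin{cases}1/\Lambda_i,&\varphi\text{ of color }\infty,\\0,&\text{otherwise},\end{cases}
\]
and put $r_i=\max\{\delta_i,y_i,s_i\}$ and $c_i=z_i-{\bm i}y_i$. If $\delta_i=0$ for large $i$, then a single marked point has mass at least $M-\hbar/2$. This forces $M=\hbar$, and since $z$ is not terminal the color is $\infty$. So $r_i>0$ in all cases. Let $\varphi_i'(w)=\varphi_i(c_i+r_iw)$. Its color is determined by $\lim\Lambda_ir_i$, and obeys (C2).

For large $i$ the region $3r_i\le|w-c_i|\le R$ has $\be_i^+$-mass less than $3\hbar/4$. So it contains no marked point, and Proposition \ref{prop:ann} applies. On the necks
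\begin{equation}\label{eq:neck}
3e^Tr_i\le|w-c_i|\le e^{-T}R
\end{equation}
both the energy and the diameter of the image of $\bar u_i$ tend to zero as $i\to\infty$ and then $T\to\infty$. Hence $\varphi'$ has mass $M$ and the values match.

If $\lim\delta_i/r_i>0$, the minimality of $\delta_i$ gives (a). Otherwise $\lim(z_i-c_i)/r_i$ is a special point of mass at least $M-\hbar/2$, and hence the only one. In that case either $r_i=s_i$, which gives (b), or $r_i=y_i$, which gives (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Start with the identity frame. Apply Lemma \ref{lem:soft} to each nonterminal special point, and repeat with the new frames. Each frame has finitely many special points. Along a branch, (a) occurs boundedly often, while (b) and (c) occur at most once each. So the process stops and yields a finite tree. The terminal points are its marked points, and the other special points are its nodes.

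Conditions (C1) and (C2) hold by construction. In case (a) a component of zero energy has at least two special points, since its mass is $M$. Together with (b) and (c) this gives (C4). Lemma \ref{lem:soft} gives (C3) in $X/G$. Proceeding away from the root, we change the gauge of each component of color $0$ by a constant, so that (C3) holds in $X$.

Conditions (L1)--(L4) follow from Theorem \ref{thm:local} and the construction. Each new frame has the mass of its node, so Theorem \ref{thm:local}(4) gives (L5). Finally, $\Sigma$ is covered by the necks \eqref{eq:neck} and by sets on which the convergence is uniform. This gives (L6). \qed

\section{Counterexamples}\label{sec6}

We now prove Theorem \ref{thmC}. For (1) and (2) the group is trivial, so vortices are holomorphic maps. Both examples rest on one observation.

Let $D_k\subset{\mb C}$ be closed Jordan domains of equal area, symmetric under $x\mapsto-x$. Suppose they converge to a set $D_\infty$ consisting of two disjoint closed Jordan domains joined by a segment which crosses $\{x=0\}$. Let $u_k$ be a Riemann map onto $D_k\times\{p_k\}$, where $p_k$ converges in the second factor of $X$. Then no subsequence converges to a stable scaled disk, even if (L6) is dropped.

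Indeed, by the open mapping theorem each nonconstant limit component would lie in one of the two lobes. By (C3) they would all lie in the same lobe. By (L1)--(L5), almost all of the energy of $u_k$ would then be mapped near that lobe, whereas half of it is mapped near the other.

\subsection{Failure of the Dini condition}

Let $\int_0^1m(t)\,dt/t=\infty$. For small $\epsilon>0$ define an even function $w$ on $[-3,3]$ by
\[
|x|=\int_\epsilon^{w(x)}\frac{m(t)}t\,dt.
\]
Then $\sup w\to0$ as $\epsilon\to0$. Since $|w'|=w/m(w)$, the function $w$ is $1$-Lipschitz and
\begin{equation}\label{eq:w}
\Big|\int_0^xw\Big|\le w(x)\,m(w(x)).
\end{equation}
For $k\ge3$ choose such a function $w_k$ with $m(\sup w_k)\le4^{-k}$, and let $w_\infty=0$. Put
\[
W_k=\max\{w_k,|x|-1\},\qquad D_k=\{|x|\le x_k,\ |y|\le W_k(x)\},
\]
where $x_k=3-O(4^{-k})$ is determined by $\int_0^{x_k}W_k=2$. Each half of $D_k$ has area $4$. Let
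\[
L=\bigcup_{3\le k\le\infty}\partial D_k\times\{2^{-k}\}\subset{\mb C}^2,\qquad L^1=\partial D_\infty\times\{0\},\qquad L^2=\emptyset.
\]
By the observation above it remains to show that $L$ is $m$-isotropic.

Use coordinates $(x+{\bm i}y,x'+{\bm i}y')$ and put $\alpha=-y\,dx-y'dx'+\zeta$. Here $\zeta$ is a closed form on ${\mb C}\smallsetminus\{\pm2\}$ which vanishes for $|x|<3/2$ and has period $-4$ about each puncture. On each level of $L$ the form $\alpha$ has a primitive $f$ which vanishes where $x=0$. For $|x|<3/2$ it equals $\mp\int_0^xW_k$ on the upper and lower arcs. For $p,q\in L$ at small distance $d$, let ${\mf a}(p,q)=\int_{[p,q]}\alpha-f(q)+f(p)$.

Suppose first that $p$ and $q$ lie on the same level $k$. If they are joined on that level by an arc of length $O(d)$, then ${\mf a}=O(d^2)$. Otherwise they lie on opposite arcs, at places where $W_k\le d$. By \eqref{eq:w}, in both cases
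\[
|{\mf a}(p,q)|\le Cd^2+Cd\min\{m(d),4^{-k}\}.
\]
If $p$ and $q$ lie on levels $k<l$, then $d\ge2^{-k-1}$. There is a point on level $k$ whose first coordinate and value of $f$ differ from those of $q$ by $O(4^{-k})$. Hence ${\mf a}(p,q)=O(d^2)$. Altogether
\[
|{\mf a}(p,q)|\le Cd\min\{m(d),\,d+d(p,L^1)\},
\]
and ${\mf a}=O(d^2)$ near each point of $L\smallsetminus L^1$. Lemma \ref{lem:whitney} now gives a primitive $\beta$ satisfying (I1) and (I2). This proves (1).

\subsection{A smooth immersed torus}

Let $W\ge0$ be smooth and even, with zero set $[-1,1]$. For $\rho\in[0,1]$ consider the immersed curves
\[
c_\rho(\theta)=\big(3\cos\theta,\ \kappa(\rho)(W(3\cos\theta)+\rho)\sin\theta\big),
\]
where $\kappa(\rho)>0$ makes the enclosed area constant. They are embedded for $\rho>0$. Since the area is constant, $\omega(\partial_\rho c,\partial_\theta c)=\partial_\theta H_\rho$ for a smooth family of functions $H_\rho$ on $S^1$. Choose a smooth function $\rho:S^1\to[0,1]$ with a convergent sequence of critical points $t_k$ such that $0<\rho(t_k)\to0$. Then
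\[
(\theta,t)\mapsto\big(c_{\rho(t)}(\theta),\ t,\ -\rho'(t)H_{\rho(t)}(\theta)\big)\in{\mb C}\times T^*S^1
\]
is a Lagrangian immersion of the torus. Its image contains the curves $c_{\rho(t_k)}\times\{(t_k,0)\}$, and the observation applies to the domains which they bound. This proves (2).

\subsection{Unbounded weights}

Let $X$ be the disjoint union of copies of ${\mb C}^2$ indexed by $k\ge1$. On the $k$-th copy let $S^1$ act with weights $(1,-k)$, let $\mu=\frac12(k|u_2|^2-|u_1|^2)$, and let $L=\{|u_1|=\sqrt k,\ |u_2|=1\}$. Conditions (T1) and (T3) hold, and $L$ has bounded geometry. On the unit disk solve
\[
\Delta\phi=\tfrac12\lambda^2k\big(e^{2\phi}-|z|^2e^{-2k\phi}\big),\qquad\phi|_{|z|=1}=0,
\]
using the supersolution $0$ and the subsolution $\lambda^2k(|z|^2-1)/8$. Then $u=(\sqrt k\,e^\phi,ze^{-k\phi})$ and $A=\partial_s\phi\,dt-\partial_t\phi\,ds$ form a vortex of energy $\pi$, with $u_1^ku_2=k^{k/2}z$.

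Fix $k$ and let $\lambda\to\infty$. Since $\|\mu(u)\|_{L^2}\to0$, there are points $z_\lambda\to0$ with $\mu(u(z_\lambda))\to0$. As also $u_1^ku_2\to0$ at these points, $u(z_\lambda)\to0$. So the diameter of the image is at least $\sqrt k$ for large $\lambda$. Since $k$ is arbitrary, this proves (3). \qed

\appendix

\section{Analysis of Vortices}\label{appA}

Here we prove Lemma \ref{lem:flux} and Propositions \ref{prop:osc} and \ref{prop:ann}. Except in the first subsection, the constants depend only on $G$, on $m$, and on the bounds in (T1)--(T3) and (I1).

\subsection{Stokes' formula at the boundary}

\begin{proof}[Proof of Lemma \ref{lem:flux}]
Assume first that $\bar u_i\to\bar u$ uniformly and $\be_i\to{\mc E}$. We may assume that $\theta_i=\beta(d_{A_i}u_i)$ converges weakly in $L^2$ to a form $\theta$. It vanishes almost everywhere on $Y=\bar u^{-1}(L/G)$.

Let $\chi:{\mb R}\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $k_j=\chi(d(\cdot,L^j)/\epsilon_j)$ and $k=k_0\cdots k_{n-1}$. The function $\varphi\,k(u_i)$ has compact support in the interior, so \eqref{eq:exact} gives
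\[
\int\varphi\,k(u_i)\,\be_i+\int k(u_i)\,d\varphi\wedge\theta_i=-\int\varphi\,d(k(u_i))\wedge\theta_i.
\]
By (I2) and compactness, $|\beta|\le C(\epsilon_{j+1})\,d(\cdot,L^j)$ on the relevant part of the support of $k_{j+1}$; here $k_n=1$. As $i\to\infty$, the right side is therefore bounded by
\[
\sum_jC(\epsilon_{j+1})\,{\mc E}\big({\rm supp}\,\varphi\cap\{\epsilon_j\le d(\bar u,L^j)\le2\epsilon_j\}\big).
\]
Let $\epsilon_0\to0$, then $\epsilon_1\to0$, and so on. Each term tends to zero, and we obtain
\begin{equation}\label{eq:flux}
\int_{\Omega\smallsetminus Y}\varphi\,d{\mc E}=-\int d\varphi\wedge\theta.
\end{equation}

For a constant sequence this says that $\int\varphi\,\be+\int d\varphi\wedge\theta=\int_Y\varphi\,\be$. The left side vanishes when $\varphi$ is supported in the interior. As $\be$ is absolutely continuous, $\be(Y)=0$, which proves (1). For a general sequence, pass to the limit in (1) and compare with \eqref{eq:flux}. This gives ${\mc E}(Y)=0$, and $Y$ contains the boundary.
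\end{proof}

Let $Q=[s,s']\times[0,t]$ lie in a collar $\{t\le t_*\}$ of the boundary which a vortex maps into $N$. Approximating the indicator function of $Q$ in Lemma \ref{lem:flux}(1), we get
\begin{equation}\label{eq:stokes}
\be(Q)=\int_{\partial Q\smallsetminus\partial{\mb H}}\beta(d_Au),
\end{equation}
provided that $s$ and $s'$ are Lebesgue points of $s\mapsto\int_0^{t_*}\beta(v_t)\,dt$. We call vertical segments through such points {\bf generic}.

\subsection{The local action}

A {\bf loop} is a piecewise smooth pair $\gamma=(x,\eta):{\mb R}/{\mb Z}\to X\times{\mf g}$, viewed as a section and a connection over the circle. Its length is $\ell=\int|\dot x+{\mc X}_\eta(x)|$. Solve $k^{-1}\dot k=\eta$ with $k(0)=1$. The path $y=kx$ has length $\ell$, and $y(1)=gy(0)$, where $g=k(1)$ is the holonomy. A loop is {\bf short} if it meets $K$ and $\ell$ is below a small constant, which we will decrease finitely many times.

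Give $G$ the bi-invariant distance. Fix $\rho\le r_0$ smaller than the injectivity radius of $G$, and call $g$ {\bf small} if $d(g,1)<\rho$. Fix $n_0$ such that among any $n_0+1$ elements of $G$ two are at distance less than $\rho$. Then every $g$ has a small power $g^n$ with $1\le n\le n_0$.

Let $\gamma$ be short, with small holonomy $e^\xi$, $|\xi|<\rho$. It is gauge equivalent to $(\hat x,\xi)$, where $\hat x(t)=e^{-t\xi}y(t)$. By (T2),
\begin{equation}\label{eq:yorke}
|{\mc X}_\xi|\le C\ell\quad\text{within distance }O(\ell)\text{ of }y(0).
\end{equation}
So $\hat x$ has length $O(\ell)$. Let ${\rm area}(\hat x)$ be the integral of $\omega$ over a small disk bounded by $\hat x$, and put
\[
\ba_1(\gamma)={\rm area}(\hat x)-\int_0^1\mu_\xi(\hat x(t))\,dt.
\]
This is independent of the gauge and of the base point. If the $n$-fold cover $\gamma^n$ has small holonomy, with $n\le n_0$, put $\ba_n(\gamma)=\ba_1(\gamma^n)/n$. The {\bf local action} $\ba(\gamma)$ is $\ba_n(\gamma)$ for the least such $n$.

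\begin{lemma}\label{lem:action}
For short loops the following hold.
\begin{enumerate}
\item $|\ba_n(\gamma)|\le C\ell^2+\rho\min|\mu(x)|$, and $|\ba(\gamma)|\le C\ell^2+d(g,1)\min|\mu(x)|$.
\item If an equivariant primitive $\alpha$ is defined on the $C\ell$-neighborhood of the loop, then $\ba(\gamma)=\int\alpha(\dot x+{\mc X}_\eta)\,dt$.
\item If $\gamma_s$ is a family such that all $\gamma_s^n$ have small holonomy, then $\ba_n(\gamma_1)-\ba_n(\gamma_0)$ is the integral of $\varpi$ over the cylinder swept out. In particular $\ba$ is unchanged by reparametrization and by removal of backtracking.
\end{enumerate}
\end{lemma}

\begin{proof}
By (T1), ${\rm area}(\hat x)=O(\ell^2)$. By \eqref{eq:yorke}, $\mu_\xi$ varies by $O(\ell^2)$ along $\hat x$. This gives the first estimate, with $|\xi|$ in place of $\rho$. For the second, note that $|\xi|=d(g,1)$ if $g$ is small, and $|\xi|<\rho\le d(g,1)$ otherwise. For (2), use ${\rm area}(\hat x)=\int\hat x^*\alpha$ and $\alpha({\mc X}_\xi)=-\mu_\xi$. Statement (3) is Stokes' formula in the gauge $(\hat x,\xi)$. In a reparametrization or the retraction of a backtracking, the family factors through a one-dimensional domain, so $\varpi=0$.
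\end{proof}

\begin{lemma}\label{lem:n}
If $\ell$ and $\min|\mu(x)|$ are small enough, then $\ba_n(\gamma)$ does not depend on $n$.
\end{lemma}

\begin{proof}
Let $g^n=e^\xi$ and $g^{n'}=e^{\xi'}$ with $|\xi|,|\xi'|<\rho$. By uniqueness of small logarithms, $e^{t\xi'}$ commutes with $g$, and hence fixes $\xi$. So $[\xi,\xi']=0$, and $\zeta=n'\xi-n\xi'$ satisfies $e^\zeta=1$ and $|\zeta|\le2n_0\rho$. By \eqref{eq:yorke} the orbit of $y(0)$ under the circle $e^{t\zeta}$ has length $O(\ell)$. Its center of mass $q$ is a zero of ${\mc X}_\zeta$.

The loop $\gamma^{nn'}$ has two gauges $(x,n'\xi)$ and $(e^{t\zeta}x,n\xi')$, both lying in a small ball about $q$. In these gauges the functional ${\rm area}-\int\langle\mu,\eta\rangle$ equals $nn'\ba_n(\gamma)$ and $nn'\ba_{n'}(\gamma)$. Contract $x$ to $q$ along geodesics. This gives two gauge equivalent families in the ball, so the difference of the two values stays constant. At the constant loop $q$ we find
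\[
nn'\big(\ba_n(\gamma)-\ba_{n'}(\gamma)\big)=-\mu_\zeta(q).
\]
The left side is small by Lemma \ref{lem:action}(1). Only finitely many conjugacy classes of $\zeta$ occur, so (T3) forces it to vanish.
\end{proof}

\begin{lemma}\label{lem:add}
There is $\epsilon_1>0$ with the following property. Let $\gamma_1,\gamma_2$ be loops in $K$ with a common base point and lengths at most $\epsilon_1$. Suppose that both holonomies are within $\epsilon_1$ of the identity, or that $|\mu|\le\epsilon_1$ at some point of one of the loops. Then $\ba(\gamma_1\gamma_2)=\ba(\gamma_1)+\ba(\gamma_2)$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Suppose that $\gamma_2$ has small holonomy $e^\xi$. Write it as $(\hat x,\xi)$ and let $\gamma_{2,s}=(\hat x_s,s\xi)$, where $\hat x_s$ is the geodesic contraction of $\hat x$ to the base point. These loops are short by \eqref{eq:yorke}. If both holonomies are within $\rho/2$ of the identity, Lemma \ref{lem:action}(3) with $n=1$ shows that
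\[
\ba(\gamma_1\gamma_{2,s})-\ba(\gamma_{2,s})
\]
is independent of $s$. This settles the first case. If instead $|\mu|$ is small at the base point, Lemma \ref{lem:n} lets us use a fixed $n$ for $\gamma_1\gamma_{2,s}$ locally in $s$, and the same conclusion follows.

{\bf Step 2.} Consider the second case. Conjugating both loops by a short path, we may assume that $|\mu|$ is small at the base point. Suppose there is a sequence of counterexamples with $\epsilon_1\to0$, and pass to a subsequence along which the holonomies converge. This defines a homomorphism ${\rm hol}:F\to G$ on the free group with two generators.

Each word in $F$ gives a loop which is eventually short. So $\ba$ defines a map from $F$ to the vector space of real sequences modulo eventually zero sequences. Let $F_0$ be the subgroup generated by the words $w$ with ${\rm hol}(w)$ small. Its index $I$ is at most $n_0$. By Step 1,
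\[
\ba(ww')=\ba(w)+\ba(w'),\qquad w\in F,\ w'\in F_0.
\]
Hence the transfer
\[
{\bm b}(w)=\frac1I\sum_{c\in F/F_0}\big(\ba(wc)-\ba(c)\big)
\]
is independent of the coset representatives, and it is a homomorphism. For $w\in F_0$ we have $\ba(wc)=\ba(cw)=\ba(c)+\ba(w)$, so ${\bm b}=\ba$ on $F_0$.

For any $w$, choose $n\le n_0$ with ${\rm hol}(w^n)$ small. By Lemma \ref{lem:n}, $n\ba(w)=\ba(w^n)={\bm b}(w^n)=n{\bm b}(w)$. So $\ba$ is a homomorphism, a contradiction.
\end{proof}

\subsection{Energy equals action}

For a rectangle $Q$ in the interior of the domain of a vortex, $\ba(\partial Q)$ denotes the action of the boundary loop. We also allow $Q$ to meet the boundary of the domain in exactly one side, provided the two adjacent sides are generic. Then $\partial Q$ means the other three sides, and $\ba(\partial Q)=\int_{\partial Q}\beta(d_Au)$. Lengths are always measured by $|d_Au|$. We use the standard fact that the holonomy $g$ around a disk $D$ satisfies $d(g,1)\le\int_D|F_A|$.

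\begin{lemma}\label{lem:grid}
Let $Q$ be a rectangle in a holomorphic coordinate, with ratio of sides at most $20$, on which $\sup\sigma\le200\inf\sigma$. If $\be(Q)\le\epsilon^2$ and $\partial Q$ has length at most $\epsilon$, with $\epsilon$ below a fixed constant, then $\be(Q)=\ba(\partial Q)$.
\end{lemma}

\begin{proof}
Let $a\ge b$ be the Euclidean side lengths. Cut $Q$ into $Q_1$ and $Q_2$ by a segment $c$ parallel to the short side and lying in the middle third. We choose it with $\int_c\se\le6\epsilon^2/a$, and generic if it ends on the boundary. Its length is at most $C\epsilon$. Moreover
\[
\min_c|\mu(u)|\le\frac{C\epsilon}{\sqrt{ab\inf\sigma}},\qquad\int_Q|F_A|=\int_Q\sigma|\mu(u)|\le\epsilon\sqrt{ab\sup\sigma}.
\]
The product of these two quantities is at most $C\epsilon^2$, so one of them is at most $C\epsilon$. If $Q$ is interior, Lemma \ref{lem:add} gives
\[
\ba(\partial Q)=\ba(\partial Q_1)+\ba(\partial Q_2).
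\]
If $Q$ meets the boundary, then $\partial Q\cup c$ is mapped within $C\epsilon$ of $L$. By Lemma \ref{lem:action}(2) all three actions are integrals of $\beta(d_Au)$, and the same identity holds.

Now repeat. The ratio of sides stays at most $20$. Every side of a later rectangle lies in $\partial Q$ or in a single cut, so all boundaries have length at most $C\epsilon$, with the same $C$. It thus suffices to prove the lemma for rectangles of arbitrarily small Euclidean size.

For those in a thin collar of the boundary, use \eqref{eq:stokes}, or else \eqref{eq:exact} and Lemma \ref{lem:action}(2). The others lie in a compact set where the vortex is smooth. Shrinking such a rectangle to its center gives a family of short loops with small holonomy, and Lemma \ref{lem:action}(3) applies.
\end{proof}

\subsection{Estimates on annuli}

Let $\bv$ be a vortex on the unit disk or the unit half disk centered at $0$, with $\sup\sigma\le4\inf\sigma$ and energy $E$. Use the coordinate $z=e^{s+{\bm i}t}$, and let $\se(s)=\int\se(s,t)\,dt$ in this coordinate. For integers $j\le0$ define $b_j\ge0$ by
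\[
b_j^2=\int_{-\infty}^0e^{-|s-j|}\,\se(s)\,ds.
\]
Then $b_j^2\le E$ and $\sum b_j^2\le3E$. Consecutive $b_j$ are comparable, and the energy of $\{|s-j|\le2\}$ is at most $Cb_j^2$.

\begin{lemma}\label{lem:key}
There is $\epsilon_0\in(0,1)$ such that, if $j\le k\le-1$ and $b_i\le\epsilon_0$ for $j\le i\le k$, then
\begin{align}
\sum_{i=j}^kb_i^2&\le C\big(b_j\,m(b_j)+b_k\,m(b_k)\big),\label{eq:key1}\\
\sum_{i=j}^kb_i&\le C\int_0^{\max_{j\le i\le k}b_i}\frac{m(t)}t\,dt.\label{eq:key2}
\end{align}
\end{lemma}

\begin{proof}
Choose generic $s_i\in[i-\frac13,i+\frac13]$ with $\se(s_i)\le Cb_i^2$. Let $\gamma_i$ be the circle or semicircle $\{s=s_i\}$, which has length at most $Cb_i$. Join $\gamma_i$ to $\gamma_{i+1}$ by a segment of length at most $Cb_i$ on which $t\in[\pi/3,2\pi/3]$ is constant. This cuts the region between them into one or two rectangles, to which Lemma \ref{lem:grid} applies.

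For the half disk put $\ba(\gamma_i)=\int_{\gamma_i}\beta(d_Au)$. Then $|\ba(\gamma_i)|\le Cb_im(b_i)$ by (I1), and
\begin{equation}\label{eq:diff}
\be(\{s_i\le s\le s_{i+1}\})=\ba(\gamma_{i+1})-\ba(\gamma_i).
\end{equation}

For the disk, the area density in the coordinate $(s,t)$ is comparable to $\kappa^2e^{2s}$ for some constant $\kappa$. The Cauchy--Schwarz inequality gives
\[
\int_{\{s\le s_i\}}|F_A|\le C\kappa\int_{-\infty}^{s_i}e^s\sqrt{\se(s)}\,ds\le C\kappa e^{s_i}b_i,
\qquad\min_{\gamma_i}|\mu(u)|\le\frac{Cb_i}{\kappa e^{s_i}}.
\]
The product is at most $Cb_i^2$, whatever $\kappa$ is. So $|\ba(\gamma_i)|\le Cb_i^2$ by Lemma \ref{lem:action}(1). Also, one of the two factors for the index $i+1$ is at most $Cb_i$. Hence Lemma \ref{lem:add} applies to $\gamma_{i+1}$ and $\gamma_i^{-1}$, joined by the segment, and \eqref{eq:diff} holds again.

Sum \eqref{eq:diff} over $i$. The energy outside $[s_j,s_k]$ contributes at most $C(b_j^2+b_k^2)$ to $\sum_{i=j}^kb_i^2$. This proves \eqref{eq:key1}.

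Let $n_t$ be the number of $i\in[j,k]$ with $t/2<b_i\le t$. Applying \eqref{eq:key1} between the first and the last of them gives $n_tt^2\le Ct\,m(t)$. So these $b_i$ have sum at most $Cm(t)$. Summing over $t=2^{-l}\max b_i$, $l\ge0$, proves \eqref{eq:key2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:osc}]
At most $3E/\epsilon_0^2$ indices have $b_j>\epsilon_0$, and these $b_j$ have sum at most $3E/\epsilon_0$. The other negative indices form at most $1+3E/\epsilon_0^2$ intervals, and \eqref{eq:key2} applies to each. Hence, on the unit disk or half disk and in the coordinate $z$,
\[
\int\frac{\sqrt{\se}}{|z|}\le C\sum_jb_j\le C\Psi(E).
\]
This estimate is invariant under scaling.

Now let $z'\in B_{R/16}(z_0)\cap{\mb H}$ and $y={\rm Im}\,z'$. Apply the estimate on the disk about $z'$ of radius $\min\{y,R/8\}$. If $y<R/8$, apply it also on the half disk of radius $R/4$ about ${\rm Re}\,z'$, and note that $|z-{\rm Re}\,z'|\le2|z-z'|$ outside $B_y(z')$. We obtain
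\[
\int_{B_{R/16}(z_0)\cap{\mb H}}\frac{|\nabla f(z)|}{|z-z'|}\le C(\Psi(E)+MR).
\]
On a convex domain this integral bounds the difference between $f(z')$ and the mean of $f$, up to a constant factor \cite[Lemma 7.16]{GT}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ann}]
Take $\hbar=\epsilon_0^2/2$ and rescale to $z_0=0$, $R=1$. For $j\ge\log r+T/2$ we have $b_j^2\le\hbar+E_0e^{-T/2}$, which is at most $\epsilon_0^2$ for large $T$. Since $\sum b_j^2\le3E_0$, there are indices
\[
j\in[\log r+T/2,\ \log r+T-2],\qquad k\in[-T+2,\ -T/2]
\]
with $b_j^2,b_k^2\le CE_0/T$. If $r=0$, let $j\to-\infty$ instead. By \eqref{eq:key1} and then \eqref{eq:key2}, both $\sum_{i=j}^kb_i^2$ and $\sum_{i=j}^kb_i$ tend to zero as $T\to\infty$, uniformly in $\bv$. This bounds the energy.

By the Poincar\'e inequality, the means of $f$ on $\{i\le s\le i+1\}$ and on the next annulus differ by at most $C(b_i+Me^i)$. By Proposition \ref{prop:osc}, the oscillation of $f$ on one such annulus is at most $C(\Psi(Cb_i^2)+Me^i)$. Summing the first bound over $i$, and using the second for the two end annuli, bounds the oscillation.
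\end{proof}

\section{Isotropic Sets}\label{appB}

Let $L\subset{\mb R}^N$ be compact, let $\alpha$ be a smooth $1$-form near $L$, and let $f:L\to{\mb R}$. For nearby $x,y\in L$ put
\[
{\mf a}(x,y)=\int_{[x,y]}\alpha-f(y)+f(x).
\]

\begin{lemma}\label{lem:whitney}
If ${\mf a}(x,y)=o(|x-y|)$ uniformly, then $f$ has a $C^1$ extension $F$ with $dF=\alpha$ at the points of $L$ and, for small $\delta=d(z,L)>0$,
\[
|\alpha-dF|(z)\le C\delta+C\delta^{-1}\sup\{|{\mf a}(x,y)|:x,y\in L\cap B_{C\delta}(z)\}.
\]
\end{lemma}

\begin{proof}
Let $P_x(z)=f(x)+\alpha_x(z-x)$. Whitney's extension \cite[Chapter VI]{Stein} is $F=\sum\varphi_QP_{x_Q}$, where $\varphi_Q$ is the partition of unity for the Whitney cubes and $x_Q\in L$ is nearest to $Q$. If $x\in L$ is nearest to $z$, then at $z$
\[
dF=\sum\varphi_Q\,\alpha_{x_Q}+\sum(P_{x_Q}-P_x)\,d\varphi_Q.
\]
Here $P_{x_Q}-P_x=-{\mf a}(x,x_Q)+O(\delta^2)$ and $|d\varphi_Q|\le C/\delta$.
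\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
{\bf Step 1.} \emph{Local estimates.} In a chart let $\alpha$ be a primitive of $\omega$, and write $d=|x-y|$. In cases (a) and (b), $\alpha$ has a primitive $f$ on $L$ near the center of the chart. Points $x,y$ are joined in $L$ by a path of length $O(d)$; in case (b) it passes through the intersection of their two sheets. Hence ${\mf a}=O(d^2)$.

In case (c), intersect $L$ with a small closed ball, so that it is compact and contractible. By Stokes' formula for subanalytic chains \cite{Pawlucki}, $\alpha$ has a primitive $f$ along subanalytic paths in $L$. We use curve selection, stratification and Hardt's triviality theorem; see \cite{DM}. The last of these has two consequences for a bounded subanalytic family of sets. First, lying in the same component of a member is a subanalytic relation. Second, by the Cauchy--Crofton formula, two points in a component of diameter $r$ are joined within it by a subanalytic path of length at most $Cr$, with $C$ uniform in the family.

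For $w=(x,y)\in L\times L$ let $R(w)$ be the infimum of those $r\le1$ for which $w$ can be joined to the diagonal inside
\[
\{w'\in L\times L: d(w')\le d(w),\ |w'-w|\le r\},
\]
with $R(w)=1$ if there are none. This is a subanalytic function. Along a path in $L\times L$, ${\mf a}$ changes by the symplectic area swept out by the chords. Hence $|{\mf a}(w)|\le C\,d(w)R(w)$ whenever $R(w)<1$.

On a subanalytic arc converging to $(q,q)$, both $d$ and the distance to $(q,q)$ are eventually monotone. So by curve selection there is a positive subanalytic function $r$ on $L$ such that
\begin{equation}\label{eq:R}
R(w)\le2|w-(q,q)|\qquad\text{if }|w-(q,q)|<r(q).
\end{equation}
By compactness, the subanalytic function $t\mapsto\sup\{R(w):d(w)\le t\}$ tends to zero with $t$. It is therefore $O(t^\theta)$ for some $\theta>0$, and $|{\mf a}|\le Cd^{1+\theta}$. Stratify $L$ so that $r$ is continuous on each stratum. Near a point of a stratum $M$, apply \eqref{eq:R} with $q\in M$ nearest to $x$. This gives
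\begin{equation}\label{eq:strat}
|{\mf a}(x,y)|\le Cd\,\big(d+d(x,M)\big).
\end{equation}

{\bf Step 2.} \emph{An invariant filtration.} Since ${\mf a}=o(d)$, the function $f$ is a primitive of $\alpha$ along every rectifiable path in $L$. In all three cases nearby points are joined by rectifiable paths in $L$ of small diameter. Up to $O(d^2)$, therefore, ${\mf a}(x,y)$ is the area of a small loop formed by a geodesic and a path in $L$. This area is independent of all choices and is $G$-invariant.

Let $L^0=L$. Let $L^{j+1}$ consist of the points of $L^j$ near which \eqref{eq:strat}, with $L^j$ in place of $M$, holds for no constant $C$. These sets are closed and invariant. In charts of type (a) or (b), $L^1$ is empty. In a chart of type (c), induction and \eqref{eq:strat} show that $L^j$ lies in the union of the strata of dimension at most $\dim X-j$. So the filtration terminates.

{\bf Step 3.} \emph{Patching.} Lemma \ref{lem:whitney} gives primitives $\beta_a$ of $\omega$ on finitely many charts $U_a$ covering $L$. They satisfy (I1) with $m(t)=t^\theta$, and (I2) for the filtration of Step 2. The closed forms $\beta_a-\beta_b$ vanish at the points of $L$, so their local primitives are locally constant on $L$. Hence, near $L$,
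\[
\beta_a-\beta_b=dh_{ab}
\]
for unique $C^1$ functions $h_{ab}$ vanishing on $L$, and $|h_{ab}|\le C\,d(\cdot,L)$. With a partition of unity $\chi_b$, the forms
\[
\beta_a-d\Big(\sum_b\chi_bh_{ab}\Big)=\sum_b\chi_b\beta_b-\sum_bh_{ab}\,d\chi_b
\]
agree on overlaps. They define a primitive of $\omega$ near $L$ satisfying (I1) and (I2). Its average over $G$ has the same properties, because the filtration is invariant and the orbits are compact.
\end{proof}

\end{document}
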